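\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\newtheorem{CorA}[ThA]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\ov}{\overline}
\newcommand{\mob}{\boldsymbol{\mu}}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[AOP on nilmanifolds without measure classification]
{Asymptotic orthogonality of powers on nilmanifolds without measure
classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

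\begin{abstract}
Let $\phi$ be an ergodic affine unipotent diffeomorphism of a compact
connected nilmanifold. Flaminio, Fr\k{a}czek, Ku\l aga-Przymus and
Lema\'nczyk showed that $\phi$ has asymptotically orthogonal powers
(AOP). We give a short proof of their theorem which needs neither the
classification of invariant measures nor a suspension flow. It is an
induction along a central series, and the inductive step is the shift
by half a period familiar from the Riemann--Lebesgue lemma.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\mob$ denote the M\"obius function. A homeomorphism $T$ of a compact
metric space $X$ is \emph{M\"obius orthogonal} when
\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}f(T^nx)\,\mob(n)=0
\qquad\text{for all } f\in C(X),\ x\in X.
\]
Sarnak \cite{Sa} conjectured that zero entropy suffices for this. The
criterion of K\'atai \cite{Ka} and of Bourgain, Sarnak and Ziegler
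\cite{BSZ} links the question to the joinings of $T^p$ and $T^q$ for
distinct primes $p,q$. This led El Abdalaoui, Lema\'nczyk and de la Rue
\cite{ALR} to the notion of \emph{asymptotically orthogonal powers}
(AOP), which asks that these joinings approach the product measure as
$p,q\to\infty$ (see Definition~\ref{d:aop}). They showed that AOP forces
M\"obius orthogonality in all uniquely ergodic models
\cite[Theorem~2]{ALR}, and that automorphisms with quasi-discrete
spectrum have AOP.

Now let $\Gamma$ be a lattice in a connected, simply connected nilpotent
Lie group $G$, and let $\lambda$ be the $G$-invariant probability measure
on $M=G/\Gamma$. An \emph{affine unipotent diffeomorphism} of $M$ is a map
\[
\phi(g\Gamma)=uA(g)\Gamma,
\]
where $u\in G$ and $A$ is an automorphism of $G$ with $A(\Gamma)=\Gamma$
whose differential is unipotent. The case $A=I$ is that of
nil-translations. Our purpose is to give a simple proof of the main
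theorem of \cite{FFKL}.

\begin{ThA}[Flaminio, Fr\k{a}czek, Ku\l aga-Przymus, Lema\'nczyk]
\label{ThA}
If an affine unipotent diffeomorphism $\phi$ of $M$ is ergodic with
respect to $\lambda$, then it has the AOP property.
\end{ThA}

Together with the result of \cite{ALR} just quoted, this gives:

\begin{CorA}[\cite{FFKL}]
All uniquely ergodic models of such a system $(M,\lambda,\phi)$ are
M\"obius orthogonal.
\end{CorA}

The heart of Theorem~\ref{ThA}, as found in \cite{FFKL}, is that a
joining of $\phi^r$ and $\phi^s$ is preserved by the translations
\begin{equation}\label{e:intro}
(z^{r^k},z^{s^k}),\qquad z\in G_k,
\end{equation}
where $G_k$ is the last non-trivial term of a suitable central series of
$G$. The proof in \cite{FFKL} starts from the theorem of Starkov, Lesigne
\cite{Les} and Ratner \cite{Ra}, by which an ergodic joining of
nil-translations is homogeneous. The stabilizer of the joining is
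computed modulo commutators, and \eqref{e:intro} is produced by $k$-fold
brackets. Affine maps are then reached by suspending them to nilflows and
comparing stabilizers. Frantzikinakis and Host \cite{FH} treat a finitary
version of the problem in a related way, relying on the quantitative
equidistribution theory of Green and Tao.

We show instead that the invariance \eqref{e:intro} at level $k-1$
directly implies the invariance at level $k$. Suppose that a continuous
function $F$ on $M\times M$ transforms by a character of $G_k\times G_k$
which is non-trivial on the subgroup \eqref{e:intro}. Its $n$-th
autocorrelation depends only on the image of the joining modulo
$G_k\times G_k$. By induction, this image is preserved by a translation
of size $O(1/n)$ which, after $n$ iterates, reverses the sign of $F$. So
the autocorrelations tend to zero, and $F$ has zero integral.

The joining is never identified, and it need not be ergodic.
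Translations and affine maps are handled at once. No ergodicity criterion
or equidistribution theorem for nilmanifolds is used: the only facts
quoted about them are the rationality properties of lattices listed in
Section~\ref{s:series}. Even the unique ergodicity of $\phi$, due to
Parry \cite{Pa69}, comes out of the proof.

Several ingredients have earlier sources. The statements of
Proposition~\ref{p:main} and Theorem~\ref{t:main}(i), for ergodic
joinings, and the passage from the first to the second, are from
\cite{FFKL}. Commutation relations such as \eqref{e:comm} underlie the
spectral theory of nilsystems for Haar measure, due to Green \cite{AGH}
and Parry \cite{Pa70}. Lemma~\ref{l:onto} is the affine form of a fact
from that theory; see \cite[Appendix~A]{HKM} and \cite[Section~4]{ARS}.
For quasi-eigenfunctions, an induction through autocorrelations is
carried out in \cite{ALR}. Finally, comparing the rates at which nearby
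orbits are sheared is a method going back to Ratner, applied to
disjointness in \cite{KLU} and \cite{FK}. What we add is the observation
that the commutation argument works for an unknown, possibly singular
measure, because the little invariance it needs is exactly the induction
hypothesis.

\section{On joinings and affine maps of nilmanifolds}

\subsection{Joinings of powers}
Let $T$ be an automorphism of a standard probability space $(X,\mu)$. We
write $J(T^r,T^s)$ for the set of \emph{joinings} of $T^r$ and $T^s$,
that is, of $T^r\times T^s$-invariant probability measures on $X\times X$
with both marginals equal to $\mu$. The ergodic ones form the subset
$J^e(T^r,T^s)$. By $L^2_0(X,\mu)$ we mean the orthocomplement of the
constants in $L^2(X,\mu)$.

\begin{Def}[\cite{ALR}]\label{d:aop}
The automorphism $T$ has the \emph{AOP property} if all its non-zero
powers are ergodic and, for all $f_1,f_2\in L^2_0(X,\mu)$,
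\[
\sup_{\rho\in J^e(T^p,T^q)}\Big|\int f_1\ot f_2\,d\rho\Big|
\longrightarrow0
\]
as the distinct primes $p$ and $q$ tend to infinity.
\end{Def}

\subsection{Background on lattices. A central series}\label{s:series}
Let $\g$ be the Lie algebra of $G$. We use the following classical facts
(see \cite[Sections~1.2 and~5.1]{CG}). The map $\exp\colon\g\to G$ is a
diffeomorphism and $M$ is compact. The $\Q$-span $\g_\Q$ of $\log\Gamma$
is a Lie algebra over $\Q$, and $\g=\g_\Q\ot_\Q\R$. Call an ideal
$\mathfrak h\subset\g$ \emph{rational} if it is spanned by elements of
$\g_\Q$. For such an ideal and $H=\exp\mathfrak h$, the group
$H\cap\Gamma$ is cocompact in $H$, the set $\log(H\cap\Gamma)$ spans
$\mathfrak h$, and the image of $\Gamma$ in $G/H$ is a lattice.

From now on, $\phi(g\Gamma)=uA(g)\Gamma$ is an ergodic affine unipotent
diffeomorphism of $M$. We denote the differential of $A$ also by $A$, and
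set
\begin{equation}\label{e:series}
\g_1=\g,\qquad \g_{j+1}=[\g,\g_j]+(A-I)\g_j,\qquad G_j=\exp\g_j.
\end{equation}
By induction $\g_{j+1}\subset\g_j$, so the $\g_j$ are $A$-invariant
ideals. They are rational, because $\g_\Q$ is stable under $A$ and under
brackets.

This series reaches $0$. Indeed, as $A$ is unipotent, the descending
central series of $\g$ can be refined to a flag
$\g=\mathfrak v_1\supset\dots\supset\mathfrak v_m=0$ with
$(A-I)\mathfrak v_j\subset\mathfrak v_{j+1}$. A refinement of a central
series also satisfies $[\g,\mathfrak v_j]\subset\mathfrak v_{j+1}$, and
hence $\g_j\subset\mathfrak v_j$ for $j\le m$. The least $k\ge0$ with
$\g_{k+1}=0$ will be called the \emph{class} of $\phi$. Class $0$ means
that $M$ is a point.

\subsection{The vertical torus}\label{s:torus}
Let $\phi$ have class $k\ge1$. By \eqref{e:series}, the group $G_k$ is
central and is fixed pointwise by $A$. Hence the torus
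\[
K=G_k/(G_k\cap\Gamma)
\]
acts freely on $M$ and commutes with $\phi$. Its orbit space is the
nilmanifold $M'=G/G_k\Gamma$ of the group $G/G_k$. The factor map $\phi'$
induced by $\phi$ on $M'$ is again ergodic and affine unipotent. Its
series is $(\g_j/\g_k)_{j\le k}$, so its class is $k-1$.

We regard characters $\chi\in\widehat K$ also as characters of $G_k$, and
put
\[
C_\chi=\{f\in C(M): f(zx)=\chi(z)f(x)\text{ for all }z\in K,\ x\in M\}.
\]
For the trivial character, $C_1$ is identified with $C(M')$. The spaces
$C_\chi$ together span a uniformly dense subspace of $C(M)$, as one sees
by convolving along $K$ with Fej\'er kernels.

\section{AOP for ergodic affine unipotent maps}

\subsection{A commutation relation}
Assume that $k\ge2$, and define a linear map
\[
D\colon\g_{k-1}\to\g_k,\qquad DV=(A-I)V+[\log u,V].
\]
Since $\g_k$ is central, $\Ad_u(AV)=V+DV$ for $V\in\g_{k-1}$. Therefore
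$\phi(\exp(V)x)=\exp(DV)\exp(V)\phi(x)$. The translation by $\exp(DV)$
commutes with $\phi$, so iteration gives
\begin{equation}\label{e:comm}
\phi^n(\exp(V)x)=\exp(nDV)\exp(V)\,\phi^n(x)
\qquad(V\in\g_{k-1},\ x\in M,\ n\in\Z).
\end{equation}

\begin{Lemma}\label{l:onto}
If $k\ge2$ and $\theta\in\widehat K$ is non-trivial, then
$\theta(\exp DV)=-1$ for some $V\in\g_{k-1}$.
\end{Lemma}

\begin{proof}
Write $\theta(\exp Z)=e^{i\ell(Z)}$, where $\ell$ is a non-zero real
linear form on $\g_k$. It suffices to show that $\ell\circ D\ne0$.
Suppose that $\ell\circ D=0$.

Take $\gamma=\exp V\in G_{k-1}\cap\Gamma$. For $x=\exp(W)\Gamma$ with
$W\in\g$, we have
\[
\gamma x=\gamma\exp(W)\gamma^{-1}\Gamma=\exp([V,W])\,x.
\]
Thus $\gamma x=c(x)x$, where $c(x)$ is the image of $\exp[V,W]$ in $K$.
As $K$ acts freely, $c\colon M\to K$ is well defined, and it is
continuous. By \eqref{e:comm},
\[
c(x)\,\phi(x)=\phi(\gamma x)=\exp(DV)\,\gamma\,\phi(x)
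=\exp(DV)\,c(\phi x)\,\phi(x).
\]
So $c(x)=\exp(DV)\,c(\phi x)$ in $K$, and the continuous function
$\theta\circ c$ is $\phi$-invariant. Since $\lambda$ is ergodic and has
full support, this function is constant. That is, $e^{i\ell([V,W])}$ does
not depend on $W$, whence $\ell([V,W])=0$ for all $W\in\g$.

The vectors $V\in\log(G_{k-1}\cap\Gamma)$ span $\g_{k-1}$, so $\ell$
vanishes on $[\g,\g_{k-1}]$. As $\ell\circ D=0$, it then vanishes on
$(A-I)\g_{k-1}$ too. These two spaces span $\g_k$, so $\ell=0$, a
contradiction.
\end{proof}

\subsection{Invariant measures for products of powers}

\begin{Prop}\label{p:main}
Let $\phi$ have class $k\ge1$, let $r,s\in\Z$, and let $\rho$ be any
Borel probability measure on $M\times M$ invariant under
$S=\phi^r\times\phi^s$. Then:
\begin{itemize}
\item[(a)] $\int f_1\ot f_2\,d\rho=0$ whenever $f_1\in C_{\chi_1}$,
$f_2\in C_{\chi_2}$ and $\chi_1^{r^k}\chi_2^{s^k}\ne1$;
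\item[(b)] $\rho$ is preserved by the translation by $(z^{r^k},z^{s^k})$,
for every $z\in G_k$.
\end{itemize}
\end{Prop}

\begin{proof}
For $f_i\in C_{\chi_i}$, write $F=f_1\ot f_2$ and
$\theta=\chi_1^{r^k}\chi_2^{s^k}$, so that
\begin{equation}\label{e:theta}
F\big((z^{r^k},z^{s^k})y\big)=\theta(z)F(y)
\qquad(z\in G_k,\ y\in M\times M).
\end{equation}
If (a) holds, the translations in (b) do not change $\int F\,d\rho$,
whether or not $\theta$ is trivial. The functions $F$ span a dense
subspace of $C(M\times M)$, so (a) implies (b). We now assume
$\theta\ne1$ and prove (a) by induction on $k$.

If $k=1$, then $M=K$ and $\phi$ is the rotation by $u$. By ergodicity
$\theta(u)\ne1$. Since $F\circ S=\theta(u)F$, we get $\int F\,d\rho=0$.

Let $k\ge2$. By Lemma~\ref{l:onto}, choose $V\in\g_{k-1}$ such that
$z=\exp DV$ satisfies $\theta(z)=-1$. For $n\ge1$, put
\[
h_n=\Big(\exp\frac{r^{k-1}V}{n},\ \exp\frac{s^{k-1}V}{n}\Big)
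\in G\times G.
\]
Applying \eqref{e:comm} to $\phi^{rn}$ and $\phi^{sn}$, we find
$S^n(h_ny)=(z^{r^k},z^{s^k})\,h_nS^ny$. Hence, by \eqref{e:theta},
\begin{equation}\label{e:sign}
F(S^nh_ny)=-F(h_nS^ny).
\end{equation}
Consider the autocorrelations
\[
a_n=\int F(S^ny)\,\ov{F(y)}\,d\rho(y).
\]
The integrand is $K\times K$-invariant, so it is a function on
$M'\times M'$. The image of $\rho$ on $M'\times M'$ is invariant under
$(\phi')^r\times(\phi')^s$. By (b) for $\phi'$, which has class $k-1$,
this image is preserved by $h_n$. We may therefore replace $y$ by $h_ny$
in the integrand, and \eqref{e:sign} gives
\[
a_n=-\int F(h_nS^ny)\,\ov{F(h_ny)}\,d\rho(y).
\]
As $h_n$ tends to the identity, $F(h_n\,\cdot\,)\to F$ uniformly on
$M\times M$. Thus $a_n=-a_n+o(1)$, that is, $a_n\to0$. Finally, by
$S$-invariance and the Cauchy--Schwarz inequality,
\[
\Big|\int F\,d\rho\Big|^2
\le\int\Big|\frac1N\sum_{n=0}^{N-1}F\circ S^n\Big|^2d\rho
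\le\frac2N\sum_{n=0}^{N-1}|a_n|\longrightarrow0
\quad\text{as }N\to\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{ThA}}
It remains to collect the functions coming from all the levels.

\begin{Th}\label{t:main}
There is a set $\mathscr C\subset C(M)$ which, together with the
constants, spans a dense subspace of $C(M)$, and which has the following
properties.
\begin{itemize}
\item[(i)] Given $f_1,f_2\in\mathscr C$, there is at most one pair
$(r,s)$ of coprime positive integers such that
$\int f_1\ot f_2\,d\rho\ne0$ for some $\phi^r\times\phi^s$-invariant
probability measure $\rho$.
\item[(ii)] If $r\ne0$ and $\nu$ is a $\phi^r$-invariant probability
measure on $M$, then $\int f\,d\nu=0$ for all $f\in\mathscr C$.
\end{itemize}
\end{Th}

\begin{proof}
We use induction on the class $k$, taking $\mathscr C=\emptyset$ for
$k=0$. For $k\ge1$, let $\mathscr C'\subset C(M')=C_1$ be the set
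obtained for $\phi'$, and put
\[
\mathscr C=\mathscr C'\cup\bigcup_{\chi\ne1}C_\chi.
\]
The density follows from Section~\ref{s:torus} and the induction
hypothesis. When all the functions involved lie in $\mathscr C'$,
assertions (i) and (ii) follow by projecting the measures to
$M'\times M'$ and to $M'$.

In the remaining case of (i), we have $f_i\in C_{\chi_i}$ with
$\chi_1,\chi_2$ not both trivial. Identify $\widehat K$ with $\Z^d$ and
$\chi_i$ with $m_i\in\Z^d$. By Proposition~\ref{p:main}(a), a non-zero
integral requires $r^km_1+s^km_2=0$. Since $(m_1,m_2)\ne(0,0)$, this
holds for at most one positive value of $r/s$.

In the remaining case of (ii), we have $f\in C_\chi$ with $\chi\ne1$, and
so $\chi^{r^k}\ne1$. Apply Proposition~\ref{p:main}(a) with $s=r$,
$\rho=\nu\ot\nu$, $f_1=f$ and $f_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThA}]
Let $r\neq0$. By Theorem~\ref{t:main}(ii), every $\phi^r$-invariant
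probability measure agrees with $\lambda$ on a dense subspace of $C(M)$.
So $\phi^r$ is uniquely ergodic, and in particular ergodic. Moreover,
$\mathscr C$ lies in $L^2_0(M,\lambda)$ and spans a dense subspace of it.

Let $f_1,f_2\in L^2_0(M,\lambda)$ have norm at most $1$, and let
$0<\varepsilon<1$. Choose finite linear combinations $f_1',f_2'$ of
elements of $\mathscr C$ with $\|f_i-f_i'\|_2<\varepsilon$. By
Theorem~\ref{t:main}(i), for all but finitely many pairs $(r,s)$ of
coprime positive integers, $\int f_1'\ot f_2'\,d\rho=0$ for every
$\rho\in J(\phi^r,\phi^s)$. Both marginals of such a $\rho$ equal
$\lambda$, so the Cauchy--Schwarz inequality gives
\[
\Big|\int f_1\ot f_2\,d\rho\Big|
\le\|f_1-f_1'\|_2\,\|f_2\|_2+\|f_1'\|_2\,\|f_2-f_2'\|_2
\le3\varepsilon .
\]
Distinct primes are coprime, and the AOP property follows.
\end{proof}

\begin{Remark}
The results on short intervals in \cite{FFKL} use one more property of
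the set $\mathscr C$: for $f\in\mathscr C$ and $|\omega|=1$, there is
$z\in G$ with $f(\phi^n(zx))=\omega f(\phi^nx)$ for all $n$ and $x$. It
holds here for the same reason as there. If $f\in C_\chi$ with
$\chi\ne1$, take $z\in G_k$ with $\chi(z)=\omega$; if
$f\in\mathscr C'$, pass to $M'$ and use induction.
\end{Remark}

\end{document}
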